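\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
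\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A Short Proof of Existence and Uniqueness\\ for the Surface Semi-Geostrophic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The surface semi-geostrophic equations describe a rapidly rotating flow of constant potential vorticity by a single active scalar, whose velocity is found by solving a fully nonlinear Neumann problem on a strip. Lisai and Wilkinson proved that small periodic data in H\"older spaces give rise to local-in-time classical solutions. We give a short proof of their theorem, in which existence and uniqueness follow from the same contraction estimate. The proof also shows that smallness is needed only in $C^{1,\alpha}$, that no derivative is lost, and that uniqueness already holds for data in $C^{2,\alpha}$.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{Mathematics Subject Classification}. 35Q35, 76B03.\\
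\textit{Key words and phrases}. surface semi-geostrophic equations; active scalar; Neumann-to-Dirichlet map; contraction principle.}}

\section{Introduction}

The semi-geostrophic equations (SG) are a standard model for the formation of fronts in the atmosphere and the ocean \cite{HB72}. Hoskins \cite{Hos75} found coordinates in which a flow of constant potential vorticity between two rigid lids is determined by its buoyancy on the lids. Suppose that the flow is horizontally periodic and that the buoyancy anomaly vanishes on the lower lid. Its value $\theta$ on the upper lid then obeys the \emph{surface semi-geostrophic equations} (SSG) on $\T^2=\R^2/\Z^2$,
\begin{equation}\label{eq:SSG}
\left\{
\begin{array}{l}
\partial_t\theta+w\cdot\nabla\theta=0,\vspace{1mm}\\
w=\nabla^\perp\cT[\theta].
\end{array}
\right.
\end{equation}
Here $\nabla^\perp=(-\partial_2,\partial_1)$ and $\cT[\theta]=\Phi|_{\Gamma_1}$, where $\Phi$ is the small solution of
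\begin{equation}\label{eq:BVP}
\left\{
\begin{array}{l}
\Delta\Phi=\partial_{11}\Phi\,\partial_{22}\Phi-(\partial_{12}\Phi)^2\quad\text{in }\Omega:=\T^2\times(0,1),\vspace{1mm}\\
\partial_3\Phi|_{\Gamma_0}=0,\qquad \partial_3\Phi|_{\Gamma_1}=\theta,\qquad \int_\Omega\Phi=0,
\end{array}
\right.
\end{equation}
and $\Gamma_i:=\T^2\times\{i\}$. Derivations can be found in \cite{Hos75,RB16} and \cite[Section 2]{LW19}. Dropping the quadratic term in \eqref{eq:BVP} gives a finite-depth version of the surface quasi-geostrophic equation (SQG) studied in \cite{CMT94}.

The purpose of this paper is to give a simple proof of the local existence and uniqueness theorem for SSG due to Lisai and Wilkinson \cite{LW19}.

\subsection{Brief Review of Earlier Results}

For the full system SG, Benamou and Brenier \cite{BB98} constructed weak solutions in dual variables by optimal transport. Lagrangian solutions in physical space were obtained by Cullen and Feldman \cite{CF06}, and Eulerian ones by Ambrosio, Colombo, De Philippis and Figalli \cite{ACDF12}. Smooth solutions were studied by Loeper \cite{Loe06} and by Cheng, Cullen and Feldman \cite{CCF18}.

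Ragone and Badin \cite{RB16} investigated SSG numerically, solving \eqref{eq:BVP} by iterating a Poisson solver. Lisai and Wilkinson proved that this iteration converges for small data, and established the following result.

\begin{thm*}[{\cite[Theorem 1.1]{LW19}}]
For each integer $k\ge0$ there is $\rho_k>0$ such that every zero-mean $\theta_0$ with $\|\theta_0\|_{C^{k+2,\alpha}(\T^2)}\le\rho_k$ is the initial datum of a local-in-time classical solution of \eqref{eq:SSG}. If $k\ge2$, this solution is unique.
\end{thm*}

Theirs is the only proof known to us. It treats the linear Neumann problem through weak solutions, Fourier series and boundary regularity theory, and obtains a Lipschitz bound for $\cT$ from Fr\'echet differentiability. Existence then follows from Schauder's fixed point theorem, which requires H\"older estimates in both space and time for transport equations. Uniqueness is proved separately, by a chain of six estimates based on comparing two flow maps.

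For SQG, local existence and uniqueness in H\"older spaces were proved by Wu \cite{Wu05} using successive approximation; see also Ambrose, Cozzi, Erickson and Kelliher \cite{ACEK22}.

\subsection{Main Result}

Fix $\alpha\in(0,1)$. For functions on $\T^2$ or $\Ob$ we write the $C^{m,\alpha}$ norm as
\[
\|f\|_m:=\sum_{|\gamma|\le m}\big(\sup|\partial^\gamma f|+[\partial^\gamma f]_\alpha\big),
\]
summing over components for vector fields. For functions of time we put $\tn{f}_m:=\sup_{0<t<\tau}\|f(t)\|_m$. We use the product inequality $\|fg\|_m\le C_m\|f\|_m\|g\|_m$ without comment. The letter $C$ denotes constants depending only on $\alpha$.

The operator $\cT$ is defined in Section \ref{sec:NtD} on a ball $Y$ of zero-mean functions in $C^{1,\alpha}(\T^2)$. As in \cite{LW19}, a \emph{classical solution} on $(0,\tau)$ with datum $\theta_0$ is a pair
\[
\theta\in C^1\big((0,\tau);C^1(\T^2)\big),\qquad w\in C\big([0,\tau];C^1(\T^2;\R^2)\big)
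\]
such that \eqref{eq:SSG} holds pointwise for $0<t<\tau$ and $\theta$ extends continuously to $t=0$ with value $\theta_0$. In particular $\theta(t)$ lies in the domain $Y$ of $\cT$, and $w$ is divergence-free.

\begin{thm}[Existence and uniqueness for SSG]\label{thm:main}
There is $\rho=\rho(\alpha)>0$ with the following property. Let $k\ge0$ be an integer, and let $\theta_0\in C^{k+2,\alpha}(\T^2)$ have zero mean and satisfy $\|\theta_0\|_1\le\rho$. Then there is $\tau>0$, depending only on $\alpha$, $k$ and $\|\theta_0\|_{k+2}$, such that \eqref{eq:SSG} has exactly one classical solution on $(0,\tau)$ with datum $\theta_0$. It satisfies
\[
\tn{\theta}_{k+2}\le K_{k+2}\|\theta_0\|_{k+2},\qquad
\theta\in C^1\big([0,\tau];C^{k+1}(\T^2)\big)\cap\Lip\big([0,\tau];C^{k+1,\alpha}(\T^2)\big),
\]
where $K_{k+2}$ depends only on $\alpha$ and $k$.
\end{thm}

Since $\|\theta_0\|_1\le\|\theta_0\|_{k+2}$, this contains the theorem of \cite{LW19}; see also Remark \ref{rmk:same}.

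The main simplification is to subtract two transport equations instead of comparing their flows. The difference of two solutions is transported by one of the two velocities, with a source that contains the gradient of only one of the solutions. If that solution is bounded in $C^{2,\alpha}$, the $C^{1,\alpha}$ norm of the difference contracts for short times. This gives existence and uniqueness together, and regularity in time is read off from the equation afterwards. On the elliptic side, a reflection removes the boundary, and only horizontal derivatives need to be estimated at higher order.

The individual tools are classical. Bounding iterates in a high norm and contracting in a low norm is the standard method for quasilinear hyperbolic systems \cite{Kat75,Maj84}, and a scheme of this kind is used for SQG in \cite{Wu05,ACEK22}. The iteration for \eqref{eq:BVP} is that of \cite{RB16,LW19}. Reflection is mentioned, but not pursued, in \cite{LW19}. We use no result of \cite{LW19}, and the only fact we quote from elliptic theory is Schauder's theorem for the Laplacian on a flat torus.

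\subsection{Structure of Paper}

Section \ref{sec:NtD} constructs $\cT$ and proves the two estimates on it that we need. Section \ref{sec:SSG} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:concl} some comments on it. Appendix \ref{sec:app} proves an elementary estimate for linear transport equations.

\section{Construction of the Neumann-to-Dirichlet Operator}\label{sec:NtD}

This section is devoted to the following result.

\begin{thm}\label{thm:BVP}
There are $r,R>0$, depending only on $\alpha$, such that the following statements hold for
\[
Y:=\Big\{\theta\in C^{1,\alpha}(\T^2):\ \int_{\T^2}\theta=0,\ \|\theta\|_1\le r\Big\}.
\]
\begin{itemize}
\item[(i)] For each $\theta\in Y$, problem \eqref{eq:BVP} has exactly one solution $\Phi=:\cS[\theta]$ with $\|\Phi\|_2\le R$.
\item[(ii)] For $\theta,\psi\in Y$ one has $\|\cS[\theta]-\cS[\psi]\|_2\le C\|\theta-\psi\|_1$.
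\item[(iii)] For each $m\ge1$, the map $\theta\mapsto\cS[\theta]|_{\Gamma_1}$ sends subsets of $Y$ that are bounded in $C^{m,\alpha}(\T^2)$ to bounded subsets of $C^{m+1,\alpha}(\T^2)$.
\end{itemize}
\end{thm}

\begin{de}
For $\theta\in Y$, the \textbf{Neumann-to-Dirichlet operator} and the associated velocity are $\cT[\theta]:=\cS[\theta]|_{\Gamma_1}$ and $\cW[\theta]:=\nabla^\perp\cT[\theta]$.
\end{de}

\subsection{The Poisson Problem}

We first solve the linear problem
\begin{equation}\label{eq:Poisson}
\Delta u=f\ \text{ in }\Omega,\qquad \partial_3u|_{\Gamma_0}=0,\qquad \partial_3u|_{\Gamma_1}=g,\qquad \int_\Omega u=0 .
\end{equation}
We reduce it to Schauder's theorem in the following form: \emph{on a flat torus, $\Delta$ is an isomorphism from the zero-mean functions in $C^{2,\alpha}$ onto the zero-mean functions in $C^{0,\alpha}$} (see \cite[Theorem 4.7]{Aub98}; the inverse is bounded by the open mapping theorem). The lifting of $g$ used below is a standard one; compare \cite[Section 6.7]{GT01}.

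\begin{lem}\label{lem:Poisson}
Let $f\in C^{0,\alpha}(\Ob)$ and $g\in C^{1,\alpha}(\T^2)$ satisfy $\int_\Omega f=\int_{\T^2}g$. Then \eqref{eq:Poisson} has exactly one solution $u=:\cA(f,g)$ in $C^2(\Ob)$, and
\[
\|u\|_2\le C(\|f\|_0+\|g\|_1).
\]
If moreover $\partial_if\in C^{0,\alpha}(\Ob)$ and $\partial_ig\in C^{1,\alpha}(\T^2)$ for some $i\in\{1,2\}$, then $\partial_iu=\cA(\partial_if,\partial_ig)$.
\end{lem}

\begin{proof}
The difference $d$ of two solutions has zero mean and $\int_\Omega|\nabla d|^2=0$. This proves uniqueness.

\step{I. Lifting the Boundary Datum.} Write $x=(x',x_3)$, and for $\zeta\in C_c^\infty(\R^2)$ set
\[
g_\zeta(x):=\int_{\R^2}g\big(x'+(x_3-1)y\big)\,\zeta(y)\,dy .
\]
Differentiation under the integral gives $\|g_\zeta\|_1\le C_\zeta\|g\|_1$. Fix $\eta\in C_c^\infty(\R^2)$ with $\int\eta=1$, and let $H:=(x_3-1)g_\eta$. Integrating by parts in $y$, we find
\[
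\partial_iH=-g_{\partial_i\eta}\quad(i=1,2),\qquad \partial_3H=g_{\eta-\dv(y\eta)} .
\]
Hence $\|H\|_2\le C\|g\|_1$, and on $\Gamma_1$ we have $H=0$ and $\partial_3H=g$. Therefore $G:=x_3^2H$ satisfies both Neumann conditions in \eqref{eq:Poisson}, and $\|G\|_2\le C\|g\|_1$.

\step{II. Reflection.} The function $f-\Delta G\in C^{0,\alpha}(\Ob)$ has zero mean, by the divergence theorem. Extend it to be even and $2$-periodic in $x_3$, which does not increase its H\"older norm. Let $U$ be the zero-mean solution of $\Delta U=f-\Delta G$ on the torus $\T^2\times(\R/2\Z)$. By uniqueness $U$ is even in $x_3$, so $\partial_3U$ vanishes at $x_3=0$ and, by periodicity, at $x_3=1$. Then $u:=U+G-\int_\Omega(U+G)$ solves \eqref{eq:Poisson} and obeys the stated bound.

\step{III. Horizontal Derivatives.} Let $u_i:=\cA(\partial_if,\partial_ig)$. For each $h\in\R$, the functions $u(\cdot+he_i)-u$ and $\int_0^hu_i(\cdot+se_i)\,ds$ solve \eqref{eq:Poisson} with the same data, so they are equal. Thus $\partial_iu=u_i$.
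\end{proof}

\subsection{Proof of Theorem \ref{thm:BVP}}

For $u,v\in C^{2,\alpha}(\Ob)$ let
\[
Q(u,v):=\tfrac12(\partial_{11}u\,\partial_{22}v+\partial_{22}u\,\partial_{11}v)-\partial_{12}u\,\partial_{12}v .
\]
By Parseval's identity, the three products have the same integral over each horizontal slice, so $\int_\Omega Q(u,v)=0$. We may therefore define $B(u,v):=\cA(Q(u,v),0)$, and also $L\theta:=\cA(0,\theta)$ for $\theta$ of zero mean. The map $L$ is linear and $B$ is symmetric and bilinear. By Lemma \ref{lem:Poisson} there are $a,b>0$ with
\[
\|L\theta\|_2\le a\|\theta\|_1,\qquad \|B(u,v)\|_2\le b\|u\|_2\|v\|_2,
\]
and a function $\Phi\in C^{2,\alpha}(\Ob)$ solves \eqref{eq:BVP} if and only if
\begin{equation}\label{eq:fix}
\Phi=L\theta+B(\Phi,\Phi).
\end{equation}
We choose $R:=1/(4b)$ and $r:=3R/(4a)$.

\step{I. Existence, Uniqueness and the Lipschitz Bound.} Let $\theta\in Y$. If $\|\Phi\|_2\le R$, the right-hand side of \eqref{eq:fix} has norm at most $ar+bR^2=R$. If also $\|\Psi\|_2\le R$, then
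\[
\|B(\Phi,\Phi)-B(\Psi,\Psi)\|_2=\|B(\Phi+\Psi,\Phi-\Psi)\|_2\le\tfrac12\|\Phi-\Psi\|_2 .
\]
The contraction principle gives (i). Subtracting \eqref{eq:fix} for $\theta$ and for $\psi$, and using the same inequality, gives (ii) with constant $2a$.

\step{II. Higher Regularity.} Let $\theta\in Y$ with $\|\theta\|_m\le N$. The iterates
\begin{equation}\label{eq:iter}
\Phi_0:=0,\qquad \Phi_{j+1}:=L\theta+B(\Phi_j,\Phi_j)
\end{equation}
satisfy $\|\Phi_j\|_2\le R$ and converge to $\cS[\theta]$. Let $\partial^\gamma$ be a derivative in $(x_1,x_2)$ with $1\le|\gamma|\le m-1$. The last part of Lemma \ref{lem:Poisson} shows, by induction on $j$, that all the functions $\partial^\gamma\Phi_j$ lie in $C^{2,\alpha}(\Ob)$ and that
\[
\partial^\gamma\Phi_{j+1}=2B(\Phi_j,\partial^\gamma\Phi_j)+\bigg(L\partial^\gamma\theta+\sum_{0<\beta<\gamma}\binom{\gamma}{\beta}B\big(\partial^\beta\Phi_j,\partial^{\gamma-\beta}\Phi_j\big)\bigg).
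\]
The first term has norm at most $\frac12\|\partial^\gamma\Phi_j\|_2$, and the bracket contains only derivatives of $\Phi_j$ of lower order. By induction on $|\gamma|$, the norm of the bracket is at most some $A=A(\alpha,m,N)$ for all $j$, and hence $\|\partial^\gamma\Phi_j\|_2\le2A$ for all $j$. The restrictions $\Phi_j|_{\Gamma_1}$ are thus bounded in $C^{m+1,\alpha}(\T^2)$ in terms of $\alpha$, $m$ and $N$. By Lemma \ref{lem:Holder}(a), so is their limit. This proves (iii).\qed

\begin{rmk}\label{rmk:same}
In \cite{LW19} the operator $\cS$ is defined on a sufficiently small ball of $C^{k+1,\alpha}(\T^2)$, which may be taken inside $Y$. It too is the limit of \eqref{eq:iter}, so it is a restriction of ours. The bound in Theorem \ref{thm:main} keeps $\theta(t)$ in that smaller ball when $\|\theta_0\|_{k+2}$ is small enough.
\end{rmk}

\section{Existence and Uniqueness for SSG}\label{sec:SSG}

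We shall use Proposition \ref{pr:transport} of the appendix. It provides constants $1\le K_1\le K_2\le\cdots$ such that solutions of $\partial_tf+w\cdot\nabla f=h$ satisfy
\begin{equation}\label{eq:transport}
\tn{f}_m\le K_m\big(\|f(0)\|_m+\tau\tn{h}_m\big)\qquad\text{whenever}\qquad K_m\tau\tn{w}_m\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set
\[
\rho:=r/K_1,\qquad n:=k+2,\qquad N:=K_n\|\theta_0\|_n,\qquad Y_N:=\{\theta\in Y:\|\theta\|_n\le N\}.
\]
By Theorem \ref{thm:BVP}(iii) there is $M$ such that $\|\cW[\theta]\|_1\le M$ on $Y$ and $\|\cW[\theta]\|_n\le M$ on $Y_N$. By Theorem \ref{thm:BVP}(ii) there is $C_*=C_*(\alpha)$ such that
\begin{equation}\label{eq:source}
K_1\big\|(\cW[\psi]-\cW[\theta])\cdot\nabla f\big\|_1\le C_*\|f\|_2\,\|\theta-\psi\|_1
\end{equation}
for all $\theta,\psi\in Y$ and $f\in C^{2,\alpha}(\T^2)$. Fix $\tau>0$ with
\[
K_nM\tau\le1\qquad\text{and}\qquad C_*N\tau\le\tfrac12 .
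\]

\step{I. An Invariant Set.} Let $\cD$ be the set of continuous functions $\theta$ on $\T^2\times[0,\tau]$ with $\theta(t)\in Y_N$ for all $t$, and give it the metric $\tn{\theta-\psi}_1$. It contains the time-independent function $\theta_0$, and it is complete by Lemma \ref{lem:Holder}(a).

If $\theta\in\cD$, the same lemma gives $\theta\in C([0,\tau];C^2(\T^2))$. By Theorem \ref{thm:BVP}(ii), the field $\cW[\theta]$ therefore belongs to $C([0,\tau];C^{1,\alpha})$. Let $f=\cF\theta$ be the $C^1$ solution, given by Proposition \ref{pr:transport}, of
\[
\partial_tf+\cW[\theta]\cdot\nabla f=0,\qquad f(0)=\theta_0 .
\]
The velocity is divergence-free, so $f(t)$ has zero mean. Estimate \eqref{eq:transport} with $m=1$ and with $m=n$ gives $\tn{f}_1\le K_1\rho=r$ and $\tn{f}_n\le N$. Hence $\cF$ maps $\cD$ into itself.

\step{II. Existence.} Let $\theta,\psi\in\cD$, and put $f=\cF\theta$ and $g=\cF\psi$. The difference $f-g$ vanishes at $t=0$ and solves
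\begin{equation}\label{eq:diff}
\big(\partial_t+\cW[\psi]\cdot\nabla\big)(f-g)=\big(\cW[\psi]-\cW[\theta]\big)\cdot\nabla f .
\end{equation}
Since $\tn{\cW[\psi]}_1\le M$ and $\tn{f}_2\le N$, estimate \eqref{eq:transport} with $m=1$ and inequality \eqref{eq:source} yield
\begin{equation}\label{eq:contr}
\tn{f-g}_1\le C_*N\tau\,\tn{\theta-\psi}_1\le\tfrac12\tn{\theta-\psi}_1 .
\end{equation}
Thus $\cF$ has a fixed point $\theta\in\cD$, and $(\theta,w)$ with $w:=\cW[\theta]$ solves \eqref{eq:SSG}. The function $\partial_t\theta=-w\cdot\nabla\theta$ is continuous, and it is bounded in $C^{k+1,\alpha}$ uniformly in $t$. By Lemma \ref{lem:Holder}(a), it follows that $\theta\in C^1([0,\tau];C^{k+1})\cap\Lip([0,\tau];C^{k+1,\alpha})$. So $(\theta,w)$ is a classical solution with the stated properties.

\step{III. Uniqueness.} The derivation of \eqref{eq:contr} used no bound on $\psi$ or $g$ beyond $\psi(t)\in Y$. Let $(\psi,v)$ be any classical solution with datum $\theta_0$, and let $0<\tau'<\tau$. On $(0,\tau')$, equation \eqref{eq:diff} holds with $f=\theta$ and $g=\psi$, so \eqref{eq:contr} reads $\tn{\theta-\psi}_1\le\frac12\tn{\theta-\psi}_1$ on that interval. This norm is at most $2r$, and therefore it is zero. As $\tau'$ was arbitrary, $\psi=\theta$ and $v=w$.
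\end{proof}

\section{Closing Remarks}\label{sec:concl}

Step III of the last proof works on any interval whose length is small in terms of $\sup_t\|\theta(t)\|_2$. Repeating it shows that two classical solutions with the same datum agree for as long as both exist, provided that one of them is bounded in $C^{2,\alpha}$.

Section \ref{sec:SSG} uses only three properties of $\cW$: its values are divergence-free, it is Lipschitz in $C^{1,\alpha}$, and it preserves boundedness in $C^{k+2,\alpha}$. In particular, the differentiability of $\cS$ proved in \cite{LW19} is not needed. Like \cite{LW19}, we do not treat large data, global weak solutions, or the passage from Hoskins' coordinates back to physical space.

\appendix

\section{Auxiliary Results: Transport in H\"older Spaces}\label{sec:app}

The results of this appendix are standard, and we prove them for completeness. Functions on $\T^2$ are identified with periodic functions on $\R^2$.

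\begin{lem}\label{lem:Holder}
Let $m\ge1$.
\begin{itemize}
\item[(a)] If $f_j\to f$ pointwise on $\T^2$ and $\|f_j\|_m\le M$, then $f_j\to f$ in $C^m$ and $\|f\|_m\le M$. Consequently, if $f$ is continuous on $\T^2\times[0,\tau]$ and $\tn{f}_m\le M$, then $f\in C([0,\tau];C^m)$, and for all $s,t\in[0,\tau]$,
\[
\|f(t)\|_m\le M,\qquad \Big\|\int_s^tf(\sigma)\,d\sigma\Big\|_m\le M|t-s| .
\]
\item[(b)] There are constants $1\le K_1\le K_2\le\cdots$, depending only on $\alpha$, such that
\[
\|f\circ(\id+\xi)\|_m\le K_m\|f\|_m
\]
for all $f\in C^{m,\alpha}(\T^2)$ and all $\xi:\T^2\to\R^2$ with $\|\xi\|_m\le1$.
\end{itemize}
\end{lem}

\begin{proof}
The first claim in (a) follows from the Arzel\`a--Ascoli theorem. For the others, apply it to $f(t_j)$ with $t_j\to t$, and to Riemann sums.

In (b), the map $X:=\id+\xi$ is $2$-Lipschitz, so $\|f\circ X\|_0\le2\|f\|_0$. The bounds in $C^{l,\alpha}$ for $l=1,\dots,m$ follow in turn from the identity $\partial_i(f\circ X)=(\nabla f\circ X)\cdot(e_i+\partial_i\xi)$ and the product inequality.
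\end{proof}

\begin{pr}\label{pr:transport}
Let $m\ge1$, and let $w$ be a continuous vector field on $\T^2\times[0,\tau]$ with $K_m\tau\tn{w}_m\le1$.
\begin{itemize}
\item[(a)] For $f_0\in C^1(\T^2)$, the equation $\partial_tf+w\cdot\nabla f=0$ has a solution $f\in C^1(\T^2\times[0,\tau])$ with $f(0)=f_0$.
\item[(b)] Let $f$ and $h$ be continuous on $\T^2\times[0,\tau]$. If $f$ is $C^1$ for $0<t<\tau$ and solves $\partial_tf+w\cdot\nabla f=h$ there, then $\tn{f}_m\le K_m(\|f(0)\|_m+\tau\tn{h}_m)$.
\end{itemize}
\end{pr}

\begin{proof}
Let $X_{s,t}(x)$ be the position at time $s$ of the trajectory of $w$ that passes through $x$ at time $t$. By Lemma \ref{lem:Holder}(a), $Dw$ is continuous, so the Cauchy--Lipschitz theory shows that $X$ is $C^1$ in $(s,t,x)$. The function $f(t):=f_0\circ X_{0,t}$ is constant along trajectories, which proves (a).

For (b), recall that $X_{s,t}-\id$ is the uniform limit of the Picard iterates
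\[
\xi^0_{s,t}:=0,\qquad \xi^{j+1}_{s,t}:=\int_t^sw(\sigma)\circ\big(\id+\xi^j_{\sigma,t}\big)\,d\sigma .
\]
If $\|\xi^j_{s,t}\|_m\le1$ for all $s$ and $t$, then Lemma \ref{lem:Holder} gives $\|\xi^{j+1}_{s,t}\|_m\le K_m\tau\tn{w}_m\le1$. Passing to the limit, we obtain $\|X_{s,t}-\id\|_m\le1$. Integration of the equation along trajectories gives
\[
f(t)=f(0)\circ X_{0,t}+\int_0^th(s)\circ X_{s,t}\,ds,
\]
and the estimate follows by applying Lemma \ref{lem:Holder} to each term.
\end{proof}

\begin{thebibliography}{ACDF12}

\bibitem[ACDF12]{ACDF12}
L.~Ambrosio, M.~Colombo, G.~De~Philippis and A.~Figalli.
Existence of Eulerian solutions to the semigeostrophic equations in physical space: the 2-dimensional periodic case.
\emph{Comm. Partial Differential Equations} 37 (2012), 2209--2227.

\bibitem[ACEK22]{ACEK22}
D.~M. Ambrose, E.~Cozzi, D.~Erickson and J.~P. Kelliher.
Existence of solutions to fluid equations in H\"older and uniformly local Sobolev spaces.
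arXiv:2206.05861, 2022.

\bibitem[Aub98]{Aub98}
T.~Aubin.
\emph{Some Nonlinear Problems in Riemannian Geometry}.
Springer, 1998.

\bibitem[BB98]{BB98}
J.-D. Benamou and Y.~Brenier.
Weak existence for the semigeostrophic equations formulated as a coupled Monge--Amp\`ere/transport problem.
\emph{SIAM J. Appl. Math.} 58 (1998), 1450--1461.

\bibitem[CCF18]{CCF18}
J.~Cheng, M.~Cullen and M.~Feldman.
Classical solutions to semi-geostrophic system with variable Coriolis parameter.
\emph{Arch. Ration. Mech. Anal.} 227 (2018), 215--272.

\bibitem[CF06]{CF06}
M.~Cullen and M.~Feldman.
Lagrangian solutions of semigeostrophic equations in physical space.
\emph{SIAM J. Math. Anal.} 37 (2006), 1371--1395.

\bibitem[CMT94]{CMT94}
P.~Constantin, A.~J. Majda and E.~Tabak.
Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar.
\emph{Nonlinearity} 7 (1994), 1495--1533.

\bibitem[GT01]{GT01}
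D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
Springer, 2001.

\bibitem[HB72]{HB72}
B.~J. Hoskins and F.~P. Bretherton.
Atmospheric frontogenesis models: mathematical formulation and solution.
\emph{J. Atmos. Sci.} 29 (1972), 11--37.

\bibitem[Hos75]{Hos75}
B.~J. Hoskins.
The geostrophic momentum approximation and the semi-geostrophic equations.
\emph{J. Atmos. Sci.} 32 (1975), 233--242.

\bibitem[Kat75]{Kat75}
T.~Kato.
The Cauchy problem for quasi-linear symmetric hyperbolic systems.
\emph{Arch. Ration. Mech. Anal.} 58 (1975), 181--205.

\bibitem[Loe06]{Loe06}
G.~Loeper.
A fully nonlinear version of the incompressible Euler equations: the semigeostrophic system.
\emph{SIAM J. Math. Anal.} 38 (2006), 795--823.

\bibitem[LW19]{LW19}
S.~Lisai and M.~Wilkinson.
Smooth solutions of the surface semi-geostrophic equations.
arXiv:1902.05303, 2019.

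\bibitem[Maj84]{Maj84}
A.~Majda.
\emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}.
Springer, 1984.

\bibitem[RB16]{RB16}
F.~Ragone and G.~Badin.
A study of surface semi-geostrophic turbulence: freely decaying dynamics.
\emph{J. Fluid Mech.} 792 (2016), 740--774.

\bibitem[Wu05]{Wu05}
J.~Wu.
Solutions of the 2D quasi-geostrophic equation in H\"older spaces.
\emph{Nonlinear Anal.} 62 (2005), 579--594.

\end{thebibliography}

\end{document}
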